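\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Modica type estimates for unbounded ancient solutions]{Modica type gradient estimates for unbounded ancient solutions of reaction-diffusion equations and their sharp form in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\Delta u=u_t+F'(u)$, with $F\ge 0$, on a complete manifold with nonnegative Ricci tensor, or in an arbitrary mean convex domain of such a manifold with zero Dirichlet data. Let $G(s)=\int_0^s\sqrt{2F}$. We prove that the Modica estimate $|\nabla u|^2\le 2F(u)$ holds for every ancient solution such that $u^2+|uG(u)|=o(d(x)^2+|t|)$, where $d$ is the distance from a fixed point. Here $o$ cannot be replaced by $O$, and the term $uG(u)$ cannot be dropped: the estimate can fail on a circle for a solution that grows arbitrarily slowly. The bounded case answers a question of Banerjee and Garofalo.

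We then show that every bounded solution defined for $t>0$ satisfies
\[
|\nabla u|^2\le 2F(u)+\Big(\frac{2\|uG(u)\|_\infty}{3t}\Big)^{2/3}+\frac{5\|u\|_\infty^2}{t},
\]
regardless of its initial datum. The exponent $2/3$ and the constant $2/3$ are both optimal. Finally, we describe the case of equality in the Modica estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A theorem of Modica \cite{Mo} states that, when $F\ge0$, the bounded solutions of $\Delta u=F'(u)$ in $\Rn$ obey the pointwise inequality
\begin{equation}\label{mo}
|\nabla u|^2\le 2F(u).
\end{equation}
Caffarelli, Garofalo and Seg\`ala \cite{CGS} extended it to quasilinear equations and studied the case of equality. Farina and Valdinoci treated the Dirichlet problem in mean convex domains, including epigraphs \cite{FV}, and compact manifolds with $\Ric\ge 0$ \cite{FV2}. On complete manifolds with $\Ric\ge0$ the estimate goes back to Ratto and Rigoli \cite{RR}; see also Farina and Oc\'ariz \cite{FO}, where equality is shown to force a splitting. Andrews and Xiong \cite{AX} gave a different approach, based on two-point functions. All these results concern bounded solutions.

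For the reaction-diffusion equation
\begin{equation}\label{e0}
\Delta u=u_t+F'(u),
\end{equation}
the persistence of \eqref{mo} in time is a basic step in Ilmanen's work \cite{I} on the Allen--Cahn approximation of mean curvature flow. Still for double-well potentials, Soner \cite{So} and Pisante and Punzo \cite{PP} controlled the error in \eqref{mo} for general initial data. The work closest to ours is that of Banerjee and Garofalo \cite{BG}. For general $F\ge 0$ they proved \eqref{mo} for bounded ancient solutions of \eqref{e0} in three settings: in $\Rn$; in uniformly $C^{2,\alpha}$ mean convex epigraphs, with $u\ge 0$ and zero boundary data; and on compact manifolds with $\Ric\ge0$. These are Theorems 4.1, 4.3 and 5.1 of \cite{BG}, and their proofs use translations and compactness. Remark 5.2 there asks what happens on a complete noncompact manifold.

In this paper we answer that question, and we replace the boundedness of $u$ by a growth condition which cannot be relaxed from $o$ to $O$. Our setting, which contains the three above, is an arbitrary mean convex domain $\Om$ of a complete manifold $M$ with $\Ric\ge0$, possibly $\Om=M$. We require no uniformity of $\p\Om$, no further bound on the geometry of $M$, and no sign condition on $u$. The potential enters our estimates only through the function
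\begin{equation}\label{G}
G(s)=\int_0^s\sqrt{2F(r)}\,dr .
\end{equation}

In Section \ref{S:local} we establish a local integral estimate for $P=|\nabla u|^2-2F(u)$ in which no derivative of $F$ appears. From it we derive in Section \ref{S:ancient} our main result, Theorem \ref{main1}: an ancient solution satisfies \eqref{mo} as soon as
\begin{equation}\label{growth}
u^2+|u\,G(u)|=o\big(d(x)^2+|t|\big)\qquad\text{as } d(x)^2+|t|\to\infty,
\end{equation}
where $d$ is the distance from a fixed point. If $F$ is bounded, for instance periodic, \eqref{growth} just says that $u=o(d+\sqrt{|t|})$. For $F\equiv 0$ and $\Om=M$ we thus recover the Liouville theorem of Souplet and Zhang \cite{SZ}. To our knowledge, Theorem \ref{main1} is new even for stationary solutions in $\Rn$.

In Section \ref{S:forward} we consider bounded solutions in $\Om\times(0,T]$. Theorem \ref{main2} shows that, whatever the initial datum,
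\begin{equation}\label{fin}
|\nabla u(x,t)|^2\le 2F(u(x,t))+\Big(\frac{2\|uG(u)\|_\infty}{3t}\Big)^{2/3}+\frac{5\|u\|_\infty^2}{t}.
\end{equation}
The idea of bounding the gradient at each height by a one-dimensional barrier is well known, see \cite{AC}, \cite{AX}, \cite{LTW}. Our contribution here is a barrier that works for every $F$.

Section \ref{S:sharp} is devoted to examples. Theorem \ref{T:sharp1} shows that the rate $t^{-2/3}$ in \eqref{fin}, which is slower than that of the heat equation, is optimal together with its constant. In view of the case $F\equiv0$, one would expect $u=o(d+\sqrt{|t|})$ to imply \eqref{mo} for every $F\ge 0$. Theorem \ref{T:sharp2} disproves this, and shows that the condition on $uG(u)$ in \eqref{growth} is sharp up to a logarithmic factor. In Section \ref{S:rigid} we treat the case of equality and state two questions that we leave open.

\section{A local integral estimate in mean convex domains}\label{S:local}

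The following assumptions are in force in the whole paper. $M$ is a complete connected $n$-dimensional Riemannian manifold without boundary, with $\Ric\ge0$. We write $d$ for the distance from a fixed point, and $B_R=\{d\le R\}$. Bishop's theorem gives $|B_R|\le\omega_nR^n$. The open set $\Om\subset M$ is either $M$, or has a $C^2$ boundary with inner unit normal $\bn$ and mean curvature $\mathcal H=-\dv_{\p\Om}\bn\ge0$. As in \cite{BG}, we take $F\in C^{2,\alpha}_{loc}(\R)$ for some $\alpha>0$, and $F\ge 0$.

A \emph{solution} on a time interval $I$ is a function $u\in C^{2,1}(\overline\Om\times I)$ which satisfies \eqref{e0} and vanishes on $\p\Om\times I$. No global bound is implied. It is \emph{ancient} if $I=(-\infty,0]$. By Schauder theory $\nabla u$ is of class $C^{2,1}$ in $\Om\times I$. We set
\[
f=F'(u),\qquad v=|\nabla u|,\qquad P=v^2-2F(u),
\]
and, where $v>0$,
\[
\nu=\frac{\nabla u}{v},\qquad H=\dv\nu,\qquad P_\nu=\langle\nabla P,\nu\rangle .
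\]
Note that $P\le v^2$. The first lemma collects classical computations; compare \cite{CGS}, \cite{FV} and Lemma 3.1 in \cite{BG}.

\begin{lemma}\label{L1}
Let $u$ be a solution. Then $(\Delta-\p_t)P\ge-2f^2$ in $\Om\times I$, and $\p_\bn P\ge0$ on $\p\Om\times I$. At interior points where $v>0$ we have
\begin{align}
u_t&=vH+\frac{P_\nu}{2v},\label{ut}\\
(\Delta-\p_t)P&\ge\frac{|\nabla P|^2}{2v^2}+\frac{2f}{v}P_\nu+2v^2|\nabla\nu|^2,\label{sub}\\
P_t&\le v^2\dv\Big(\frac{\nabla P}{v^2}\Big)+\frac{|\nabla P|^2}{2v^2}.\label{divform}
\end{align}
\end{lemma}

\begin{proof}
Bochner's formula and \eqref{e0} give
\[
(\Delta-\p_t)P=2|\nabla^2u|^2+2\Ric(\nabla u,\nabla u)-2f^2,
\]
whence the first claim. Where $v>0$ we have
\[
\nabla v=\frac{\nabla P}{2v}+f\nu,\qquad \Delta u=\langle\nabla v,\nu\rangle+vH,\qquad |\nabla^2u|^2=|\nabla v|^2+v^2|\nabla\nu|^2 .
\]
These identities yield \eqref{ut} and \eqref{sub}. The first of them also gives
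\[
v^2\dv(v^{-2}\nabla P)=\Delta P-\frac{|\nabla P|^2}{v^2}-\frac{2f}{v}P_\nu,
\]
so that \eqref{divform} follows from \eqref{sub}. On $\p\Om$ we have $u_t=0$ and $\nabla u=u_\bn\bn$. Hence $f=\Delta u=\nabla^2u(\bn,\bn)-\mathcal Hu_\bn$, and
\[
\p_\bn P=2u_\bn\big(\nabla^2u(\bn,\bn)-f\big)=2\mathcal Hu_\bn^2\ge0. \qedhere
\]
\end{proof}

We will integrate by parts in the following way. Let a function $W$ and a vector field $X$ be continuous on $\overline\Om\times[t_1,t_2]$. Suppose that in the interior $W$ is locally Lipschitz in $t$ and $X$ is locally Lipschitz in $x$. Suppose also that $W_t\le\dv X+J$ a.e., with $J$ bounded on compact subsets of $\overline\Om\times[t_1,t_2]$, and that $\langle X,\bn\rangle\ge0$ on $\p\Om$. Then for every Lipschitz $\varphi\ge0$ with compact support in $\overline\Om\times[t_1,t_2]$,
\begin{equation}\label{ibp}
\Big[\int_\Om W\varphi\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\Om\big(W\varphi_t-\langle X,\nabla\varphi\rangle+J\varphi\big).
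\end{equation}
To see this, test with $\varphi\min\{1,j\operatorname{dist}(\cdot,\p\Om)\}$ and let $j\to\infty$.

For $\ve>0$ we define
\[
w=w_\ve=\frac{(P-\ve)_+^6}{v^2},
\]
with $w=0$ where $P\le\ve$. The next estimate is the key to the paper.

\begin{prop}\label{P:key}
Let $u$ be a solution on $[t_1,t_2]$. Let $\zeta:\overline\Om\times[t_1,t_2]\to[0,1]$ be Lipschitz, with compact support $K$, and $\zeta(\cdot,t_1)=0$. Let $L,\ell,\kappa$ be positive numbers such that
\[
|\nabla\zeta|^2+|\zeta_t|\le L,\qquad |u|\le\ell,\qquad |uG(u)|\le\kappa\qquad\text{on }K.
\]
There is an absolute constant $C_0\ge1$ such that, for every $\ve>0$ and with $\mu=C_0L\,(\kappa\ve^{-3/2}+\ell^2\ve^{-1})$,
\begin{equation}\label{key}
\iint\zeta^{12}w\le\mu\iint_Kw\qquad\text{and}\qquad\iint\zeta^{12}w\le(2\mu)^6\ve^5|K|.
\end{equation}
\end{prop}

\begin{proof}
Let $y=(P-\ve)_+$ and $\eta=\zeta^6$. On the set $\{y>0\}$, where $0<y\le P\le v^2$, let $\xi=|\nabla P|/y$. All the quantities that we integrate vanish outside this set. In this proof $C$ denotes absolute constants.

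\smallskip
\noindent\emph{Step 1: an energy inequality.} Define
\[
\Psi(p,s)=\int_\ve^p\frac{6(q-\ve)_+^5}{(2F(s)+q)^{3/2}}\,dq\quad\text{for } p>\ve,\qquad \Psi(p,s)=0\quad\text{for }p\le\ve.
\]
Below, $\Psi$ and its derivatives are evaluated at $(P,u)$. Thus $\Psi_p=6y^5v^{-3}$. Let $W=v\Psi$. For $\ve<q<P$ we have $\frac{q-\ve}{y}v^2\le2F(u)+q\le v^2$, and therefore
\begin{equation}\label{Ww}
w\le W\le\tfrac43w .
\end{equation}
Since $v_t=\langle\nu,\nabla u_t\rangle$, we have
\begin{align*}
W_t&=\Psi\langle\nu,\nabla u_t\rangle+v\Psi_pP_t+v\Psi_su_t,\\
\dv(\Psi u_t\nu)&=\Psi\langle\nu,\nabla u_t\rangle+u_t\big(\Psi_pP_\nu+v\Psi_s+\Psi H\big).
\end{align*}
When we subtract, the terms in $\Psi_s$, which are the ones that contain $F'$, cancel:
\[
W_t-\dv(\Psi u_t\nu)=\frac{6y^5}{v^2}\Big(P_t-\frac{u_tP_\nu}{v}\Big)-\Psi Hu_t .
\]
We estimate the three terms on the right by \eqref{divform}, \eqref{ut} and \eqref{Ww}:
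\begin{align*}
\frac{6y^5}{v^2}P_t&\le\dv\Big(\frac{6y^5\nabla P}{v^2}\Big)-30w\xi^2+3w\xi^2,\\
-\frac{6y^5}{v^2}\,\frac{u_tP_\nu}{v}&\le-\frac{6y^5}{v^2}HP_\nu\le6w|H|\xi,\\
-\Psi Hu_t&=-WH^2-\frac{WHP_\nu}{2v^2}\le-wH^2+\tfrac23w|H|\xi .
\end{align*}
Since $\frac{20}3|H|\xi\le\frac12H^2+\frac{200}9\xi^2$, we obtain
\[
W_t\le\dv X-\tfrac12w(H^2+\xi^2),\qquad X=\Psi u_t\nu+\frac{6y^5\nabla P}{v^2}.
\]
By \eqref{ut} and \eqref{Ww}, $|X|\le7w(|H|+\xi)$. On $\p\Om$ we have $u_t=0$ and $\p_\bn P\ge0$, so that $\langle X,\bn\rangle\ge0$. We apply \eqref{ibp} with $\varphi=\eta^2$, discard the nonnegative term at $t_2$, and use Young's inequality. This gives
\begin{equation}\label{energy}
\iint\eta^2w(H^2+\xi^2)\le C\iint w\big(|\nabla\eta|^2+\eta|\eta_t|\big)\le CL\iint\zeta^{10}w .
\end{equation}

\smallskip
\noindent\emph{Step 2: a Poincar\'e inequality across the level sets of $u$.} We claim that
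\begin{equation}\label{poinc}
\iint\eta^2w\,\frac{P^{3/2}}{\kappa+\ell^2\sqrt P}\le C\iint w\big(\eta^2H^2+\eta^2\xi^2+|\nabla\eta|^2\big).
\end{equation}
The set $\{u=0,\ v>0\}$ is negligible, and we may replace $u$ and $F(s)$ by $-u$ and $F(-s)$. It therefore suffices to bound the integral over $\{u>0\}$, assuming that $b=\max_Ku>0$. Let $\sigma=\kappa/b$, so that $G(b)\le\sigma$, and define
\[
m=\sigma+b\sqrt P,\qquad g(u,P)=\frac1m\Big(\frac{u_+}{b}+\frac{G(u_+)}{\sigma}\Big).
\]
On $K\cap\{u>0,\ y>0\}$ the partial derivatives of $g$ satisfy $|g_P|\le g/(2P)$ and
\[
g_u=\frac1m\Big(\frac1b+\frac{\sqrt{2F(u)}}{\sigma}\Big)\ge\frac{\sqrt P+\sqrt{2F(u)}}{m^2}\ge\frac{v}{m^2}.
\]
Since also $g\le2/m$ and $g_u\ge 1/(bm)$ there, we have
\begin{equation}\label{g}
g\le2\sqrt{\frac{g_u}{v}},\qquad g_u\ge\frac1{\kappa+\ell^2\sqrt P}.
\end{equation}
The vector field $y^6g\nu$ vanishes where $u\le0$, in particular on $\p\Om$, and a.e.
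\[
\dv(y^6g\nu)\ge y^6vg_u-y^6g\,(|H|+7\xi).
\]
Let $S=\eta|H|+7\eta\xi+2|\nabla\eta|$. From \eqref{ibp}, with $W=0$ and $\varphi=\eta^2$, and from the first inequality in \eqref{g}, we get
\[
\iint\eta^2y^6vg_u\le\iint y^6g\,\eta S\le2\Big(\iint\eta^2y^6vg_u\Big)^{1/2}\Big(\iint wS^2\Big)^{1/2}.
\]
Now $y^6vg_u=wv^3g_u\ge wP^{3/2}g_u$, and the second inequality in \eqref{g} gives \eqref{poinc}.

\smallskip
\noindent\emph{Step 3: conclusion.} The function $\sqrt P/(\kappa+\ell^2\sqrt P)$ increases with $P$, and $P>\ve$ where $w>0$. Hence \eqref{energy} and \eqref{poinc} imply, for a suitable $C_0$,
\begin{equation}\label{absorb}
\iint\zeta^{12}\,\frac P\ve\,w\le\mu\iint\zeta^{10}w .
\end{equation}
The first estimate in \eqref{key} follows. For the second, note that on $\{\zeta^2P\ge2\mu\ve\}$ the integrand $\mu\zeta^{10}w$ is at most half of the one on the left of \eqref{absorb}. Elsewhere, since $w\le P_+^5$, we have $\zeta^{10}w\le(2\mu\ve)^5$. The left-hand side of \eqref{absorb} is thus at most $2\mu(2\mu\ve)^5|K|$.
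\end{proof}

\section{Modica type estimates for unbounded solutions in $\Om\times(-\infty,0]$}\label{S:ancient}

Let $Q_R=(\overline\Om\cap B_R)\times[-R^2,0]$. We can now prove the main result.

\begin{thrm}\label{main1}
Let $u$ be an ancient solution, and let
\[
A=\limsup_{R\to\infty}\frac1{R^2}\sup_{Q_R}u^2,\qquad B=\limsup_{R\to\infty}\frac1{R^2}\sup_{Q_R}|uG(u)|.
\]
Then, with a constant $C_n$ depending only on $n$,
\[
|\nabla u|^2\le2F(u)+C_n\big(A+B^{2/3}\big)\qquad\text{in }\overline\Om\times(-\infty,0].
\]
In particular, if $u$ satisfies \eqref{growth}, then $|\nabla u|^2\le2F(u)$.
\end{thrm}

\begin{proof}
We may assume that $A$ and $B$ are finite. Let $C_n=2^{n+7}C_0$, fix $\ve>C_n(A+B^{2/3})$, and set $E(R)=\iint_{Q_R}w_\ve$. We apply Proposition \ref{P:key} on $[-R^2,0]$ with
\[
\zeta=\min\Big\{1,\Big(2-\frac{2d}R\Big)_+\Big\}\,\min\Big\{1,\frac43\Big(1+\frac t{R^2}\Big)\Big\},
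\]
which equals $1$ on $Q_{R/2}$, and with
\[
L=\frac6{R^2},\qquad\ell^2=1+\sup_{Q_R}u^2,\qquad\kappa=1+\sup_{Q_R}|uG(u)|.
\]
The corresponding numbers $\mu=\mu_R$ satisfy
\[
\limsup_{R\to\infty}\mu_R\le6C_0\big(B\ve^{-3/2}+A\ve^{-1}\big)\le\frac{12C_0}{C_n}<2^{-n-3}.
\]
By \eqref{key} and the volume bound, for all large $R$ we have
\[
E(R/2)\le2^{-n-3}E(R)\qquad\text{and}\qquad E(R/2)\le\omega_n\ve^5R^{n+2}.
\]
Iterating the first inequality and then using the second, we find for large $R$
\[
E(R)\le2^{-j(n+3)}E(2^jR)\le2^{-j}\omega_n\ve^5(2R)^{n+2}\longrightarrow0\qquad\text{as }j\to\infty.
\]
Hence $w_\ve\equiv0$, that is, $P\le\ve$. Since $\ve>C_n(A+B^{2/3})$ was arbitrary, the proof is complete.
\end{proof}

\begin{rmrk}
Bounded solutions satisfy \eqref{growth}. Thus Theorem \ref{main1} contains Theorems 4.1, 4.3 and 5.1 of \cite{BG}, and it answers the question in Remark 5.2 there in the affirmative.
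\end{rmrk}

\begin{rmrk}\label{R:linear}
Let $F$ be bounded and $c>0$. A solution of $\phi'=\sqrt{2F(\phi)+c}$ gives a stationary solution $u=\phi(x_1)$ in $\Rn$ with $P\equiv c$ and $u^2+|uG(u)|=O(|x|^2)$. Hence $o$ cannot be replaced by $O$ in \eqref{growth}, for any bounded $F$.
\end{rmrk}

\section{Forward gradient bounds in $\Om\times(0,T]$ for arbitrary initial data}\label{S:forward}

The proof of \eqref{fin} needs two lemmas. The first is a standard integral maximum principle, of the kind discussed in \cite{Gr}. We include the proof because of the boundary.

\begin{lemma}\label{L:max}
Let $Z\in C^{2,1}(\Om\times[t_1,t_2])$, with $Z$ and $\nabla Z$ continuous up to $\p\Om$. Assume that $Z(\cdot,t_1)\le0$ and $\iint Z_+^2e^{-2d}<\infty$. Assume also that, for some constant $C$, where $Z>0$ we have
\[
Z_t\le\Delta Z+C(|\nabla Z|+Z)\quad\text{in }\Om,\qquad\p_\bn Z\ge0\quad\text{on }\p\Om.
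\]
Then $Z\le0$.
\end{lemma}

\begin{proof}
Apply \eqref{ibp} on $[t_1,t]$ with
\[
W=\tfrac12Z_+^2,\qquad X=Z_+\nabla Z,\qquad J=\big(-|\nabla Z|^2+CZ|\nabla Z|+CZ^2\big)\mathbf 1_{\{Z>0\}},
\]
and $\varphi=\eta^2$, where $\eta=e^{-d}\min\{1,(R-d)_+\}$. Since $|\nabla\eta|\le2e^{-d}$, Young's inequality gives
\[
\int_\Om Z_+^2(\cdot,t)\,\eta^2\le C'\int_{t_1}^t\!\int_\Om Z_+^2e^{-2d},
\]
with $C'$ independent of $R$. Let $R\to\infty$ and use Gronwall's lemma.
\end{proof}

The second lemma provides the barrier.

\begin{lemma}\label{L:barrier}
Let $a\le0\le b$ with $a<b$. Let $\ell=\max\{|a|,b\}$ and $\kappa>\max_{[a,b]}|sG(s)|$. Define the decreasing function $p(t)>0$ by
\begin{equation}\label{pt}
t=\frac{2\kappa}{3p^{3/2}}+\frac{5\ell^2}{p}.
\end{equation}
There exists $\Pi\in C^{2,1}([a,b]\times(0,\infty))$ such that $0<\Pi(s,t)\le p(t)$, $\Pi_s(0,t)=0$, $\min_s\Pi(s,t)\to\infty$ as $t\to0$, and
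\begin{equation}\label{super}
\Pi_t\ge V^3\Big(\frac{\Pi_s}{V}\Big)_s,\qquad\text{where }V=\sqrt{2F(s)+\Pi}.
\end{equation}
\end{lemma}

\begin{proof}
We construct $\Pi$ by solving two initial value problems from $s=0$. We verify the estimates on $[0,b]$, assuming $b>0$; those on $[a,0]$ follow by reflection. First, let
\[
h'=\frac1q,\qquad q'=-\frac{h\sqrt{2F}}{\kappa},\qquad h(0)=0,\quad q(0)=1 .
\]
As long as $q>0$ we have $q\le1$ and $h(s)\ge s$. By the Cauchy--Schwarz inequality and an integration by parts,
\begin{align*}
(1-q(s))^2&=\frac1{\kappa^2}\Big(\int_0^shG'\Big)^2\le\frac{G(s)}{\kappa}\int_0^sh\,(-q')\\
&=\frac{G(s)}\kappa\big(s-h(s)q(s)\big)\le\frac{sG(s)}{\kappa}(1-q(s)).
\end{align*}
Hence $q(s)\ge1-sG(s)/\kappa>0$, and the solution exists on $[0,b]$. Moreover $q(s)\ge1-s/b$, so that
\begin{equation}\label{inth}
\int_0^bh=\int_0^b\frac{b-s}{q(s)}\,ds\le\ell^2 .
\end{equation}

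Next, for a parameter $p>0$ we set
\[
k=\frac{p}{2(\kappa+2\ell^2\sqrt p)},\qquad\tau=\frac{\ell^2\sqrt p}{\kappa+2\ell^2\sqrt p}\in\Big(0,\frac12\Big).
\]
Then $2k\kappa=(1-2\tau)p$, $\ 2k\ell^2\sqrt p=\tau p$, and $k_p/k=(1-\tau)/p$. Let $\Phi(s,p)$ solve
\[
\Phi_s=-2khV,\qquad V=\sqrt{2F+\Phi},\qquad\Phi(0,p)=p,
\]
and put $r=\Phi/p$. As long as $\Phi>0$ we have $r\le1$ and $V\le\sqrt{2F}+\sqrt p$. By \eqref{inth} and the equation for $q$,
\[
\Phi\ge p-2k\kappa(1-q)-2k\ell^2\sqrt p,\qquad\text{that is,}\qquad r\ge(1-2\tau)q+\tau .
\]
Thus $\Phi$ exists on $[0,b]$, it is $C^2$ in $s$ and $C^1$ in $p$, and
\begin{equation}\label{r}
\tau\le r\le1,\qquad(1-\tau)q\le r .
\end{equation}
The function $D=\Phi_p-(k_p/k)\Phi$ satisfies $D(0)=\tau$ and
\[
D_s=-\frac{kh}{V}\Phi_p\le-\frac{kh}{V}D .
\]
Therefore $D\le\tau$, which means that $\Phi_p\le(1-\tau)r+\tau$. Using \eqref{r} we deduce
\begin{equation}\label{Phip}
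q\Phi_p\le r(r+2\tau)\le(1+3\tau)r^{3/2}.
\end{equation}
For the last step, note that $r+2\tau-(1+3\tau)\sqrt r$ is convex in $r$, and is nonpositive at $r=\tau$ and at $r=1$.

Finally, let $\Pi(s,t)=\Phi(s,p(t))$. From \eqref{pt},
\[
-p'(t)=\frac{p^{5/2}}{\kappa+5\ell^2\sqrt p}=\frac{2kp^{3/2}}{1+3\tau}.
\]
Hence \eqref{Phip} gives
\[
-\Pi_t\le\frac{2k\,\Pi^{3/2}}{q}\le2kh'V^3=-V^3\Big(\frac{\Pi_s}{V}\Big)_s,
\]
which is \eqref{super}. The other properties follow from $h(0)=0$ and $\tau p\le\Pi\le p$.
\end{proof}

\begin{thrm}\label{main2}
Every bounded solution on $(0,T]$ satisfies \eqref{fin} in $\overline\Om\times(0,T]$, where the norms are taken over $\Om\times(0,T]$.
\end{thrm}

\begin{proof}
We may assume $u\not\equiv0$. Let $a=\min\{0,\inf u\}$, $b=\max\{0,\sup u\}$ and $\ell=\|u\|_\infty$. Fix $\kappa>\|uG(u)\|_\infty=\max_{[a,b]}|sG(s)|$.

We first show that $P$ is bounded above away from $t=0$. Fix $t_1\in(0,T)$ and $R\ge1$. We use the second estimate in \eqref{key} with $\ve=1$, and with a cutoff which equals $1$ on $B_R\times[t_1,T]$ and vanishes for $t\le t_1/2$ and outside $B_{2R}$. Since $F(u)$ is bounded, we have $P_+^2\le C(1+w_1)$. Thus
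\[
\int_{t_1}^T\!\int_{\Om\cap B_R}P_+^2\le CR^n,
\]
with $C$ independent of $R$. Consider
\[
Z=(t-t_1)(P-N)+u^2-\ell^2,\qquad N=\sup\big(2Tf^2+2|uf|\big).
\]
By Lemma \ref{L1},
\[
(\Delta-\p_t)Z\ge-2Tf^2-P+N+2v^2+2uf\ge0,
\]
and $\p_\bn Z\ge0$ on $\p\Om$. Since $Z_+\le TP_+$, Lemma \ref{L:max} applies and gives $P\le N+\ell^2/(t-t_1)$ for $t>t_1$.

Now fix $t_0\in(0,T)$ and let $\Pi$ be as in Lemma \ref{L:barrier}. By what we have just proved, there is $\delta>0$ such that
\[
Z=P-\Pi(u,t-t_0+\delta)
\]
is nonpositive at $t=t_0$. This new function $Z$ is bounded above on $\Om\times[t_0,T]$. On $\p\Om$ we have $\p_\bn Z=\p_\bn P\ge0$, because $\Pi_s(0,\cdot)=0$. Where $Z>0$ we have $v^2=V^2+Z\ge\Pi$, and $\nabla P=\nabla Z+\Pi_s\nabla u$. Substituting into \eqref{sub} we find
\[
(\Delta-\p_t)P\ge\tfrac12\Pi_s^2+2f\Pi_s+\frac{\Pi_s+2f}{v}\langle\nu,\nabla Z\rangle .
\]
On the other hand, $(\Delta-\p_t)[\Pi(u,t-t_0+\delta)]=f\Pi_s+v^2\Pi_{ss}-\Pi_t$. Since
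\[
V^3\Big(\frac{\Pi_s}V\Big)_s=V^2\Pi_{ss}-f\Pi_s-\tfrac12\Pi_s^2,
\]
inequality \eqref{super} implies
\[
(\Delta-\p_t)Z\ge-\Pi_{ss}Z+\frac{\Pi_s+2f}{v}\langle\nu,\nabla Z\rangle\qquad\text{where }Z>0.
\]
The coefficients are bounded, because $\Pi$ has a positive minimum on $[a,b]\times[\delta,T+\delta]$. Lemma \ref{L:max} gives $Z\le0$, and so $P\le p(t-t_0)$ for $t>t_0$. Letting $t_0\to0$ we obtain $P\le p(t)$.

Let $p_1=(2\kappa/3t)^{2/3}$ and $p_2=5\ell^2/t$. Equation \eqref{pt} reads $(p_1/p)^{3/2}+p_2/p=1$, which forces $p\le p_1+p_2$. It remains to let $\kappa\downarrow\|uG(u)\|_\infty$.
\end{proof}

\begin{rmrk}
When $\Om=M$ we may apply Theorem \ref{main2} to $u-c$, for any constant $c$. This replaces $u$ and $G(u)$ in the two norms by $u-c$ and $G(u)-G(c)$.
\end{rmrk}

\section{Sharpness of the rate of decay and of the growth condition}\label{S:sharp}

Both examples of this section are one-dimensional, and they use the identity
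\begin{equation}\label{Px}
P_x=2u_xu_t .
\end{equation}
In both, $F$ vanishes on whole intervals. The transition layers of $u$ are then pushed by the gradient in the regions between them, and they move slowly when the increment of $G$ across them is large.

\begin{thrm}\label{T:sharp1}
For every $\delta\in(0,1)$ there exist a smooth $F\ge0$ and a bounded solution of \eqref{e0} in $\R\times(0,\infty)$ such that
\[
\limsup_{t\to\infty}\,t^{2/3}P(0,t)\ge\Big(\frac23(1-\delta)\|uG(u)\|_\infty\Big)^{2/3}>0 .
\]
\end{thrm}

\begin{proof}
Let $F$ be smooth, even, and positive exactly where $1-\delta<|s|<1$. Let $u$ be the bounded solution with initial datum $\operatorname{sign}x$. It is odd, $|u|\le1$, and $u_x\ge0$. We have $\|uG(u)\|_\infty=\sigma$, where $\sigma=G(1)$. In $\{x>0\}$ the function $u$ solves the Dirichlet problem, and its initial datum $1$ is a supersolution. Hence $u_t\le0$ there. Since $1-u$ solves a linear equation with bounded coefficients, $1-u$, $u_x$ and $u_t$ decay exponentially as $x\to+\infty$, locally uniformly in $t>0$. By \eqref{Px}, it follows that $0\le P(x,t)\le P(0,t)$ for $x>0$.

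Let $Y(t)=\int_0^\infty(\sigma-G(u))\,dx$. Since $\sqrt{2F(u)}\le u_x$,
\[
Y'(t)=\int_0^\infty\sqrt{2F(u)}\,|u_t|\,dx\le\int_0^\infty u_x|u_t|\,dx=\tfrac12P(0,t).
\]
Where $0\le u\le1-\delta$ we have $G(u)=0$ and $u_x\le\sqrt{P(0,t)}$. Therefore $Y(t)\ge\sigma(1-\delta)/\sqrt{P(0,t)}$. If $P(0,t)\le\lambda t^{-2/3}$ for all large $t$, we obtain
\[
\sigma(1-\delta)\lambda^{-1/2}t^{1/3}\le Y(t)\le C+\tfrac32\lambda t^{1/3}.
\]
Letting $t\to\infty$ gives $\lambda^{3/2}\ge\frac23(1-\delta)\sigma$.
\end{proof}

The last term in \eqref{fin} is also needed, although we do not claim that the number $5$ is optimal. Indeed, for $F\equiv0$ the same initial datum gives $P(0,t)=1/(\pi t)$.

\begin{thrm}\label{T:sharp2}
There exist $F\in C^3(\R)$, $F\ge0$, and an ancient solution of \eqref{e0} on the circle $\R/4\mathbb Z$ which violates \eqref{mo} and satisfies, as $t\to-\infty$,
\[
\sup_x|u|=O(\log|t|),\qquad\sup_x|uG(u)|=O\big(|t|\log^4|t|\big).
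\]
\end{thrm}

\begin{proof}
Let $\beta(r)=r(1-r)$ for $0\le r\le1$, and $\beta=0$ elsewhere. Define
\[
2F(s)=\sum_{i\ge1}4^i\,\beta(|s|-2i+1)^4 .
\]
Then $F=0$ on each interval $[2i,2i+1]$ with $i\ge0$, and $G(2i)\le2^i$. Let $u_j$ solve \eqref{e0} in $(0,2)\times(0,\infty)$ with zero boundary values and constant initial datum $2j+1$. This datum is a supersolution. By the maximum principle, $u_j$ is nonnegative, nonincreasing in $t$, symmetric about $x=1$, and nondecreasing in $x\in[0,1]$. As $t\to\infty$ it converges to a stationary solution. By Theorem \ref{main1} this limit has zero derivative at $x=0$, so it vanishes identically. Thus $m_j(t)=u_j(1,t)=\max u_j(\cdot,t)$ decreases continuously from $2j+1$ to $0$.

We claim that there exist $c>0$ and $i_0$ such that, for $i_0\le i<j$,
\begin{equation}\label{slow}
m_j\text{ needs a time at least }c\,2^ii^{-3}\text{ to pass from }2i+1\text{ to }2i-1 .
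\end{equation}
We drop the index $j$ and work on $0\le x\le1$. By \eqref{Px}, $P$ is nonincreasing in $x$. Since $u_x\ge\sqrt{P_+}$, it follows that
\begin{equation}\label{xP}
x\sqrt{P_+(x,t)}\le u(x,t).
\end{equation}
Let $\gamma=\sqrt{(2F-1)_+}$ on $[2i-1,2i]$, and $\gamma=0$ elsewhere. For large $i$, the set $\{\gamma>0\}$ is an interval $(s_*,s^*)$ centered at $2i-\frac12$, and $r_*=s_*-2i+1$ satisfies $r_*\le\frac14$ and $\beta(r_*)=2^{-i/2}$. Using $\beta(r)\ge\beta(r_*)+\frac14(r-r_*)$ on $[r_*,\frac12]$, we find
\begin{equation}\label{thin}
\int_{s_*}^{s^*}\frac{ds}{\gamma}\le8\int_{2^{-i/2}}^\infty\frac{dz}{\sqrt{4^iz^4-1}}=C\,2^{-i/2}.
\end{equation}
Let $\Gamma(s)=\int_0^s\gamma$ and $\Gamma_0=\Gamma(2i)$, and note that $\Gamma_0\ge c\,2^i$. We set
\[
Y(t)=\int_0^1x^2\,\Gamma(u(x,t))\,dx,
\]
and we choose $t_1<t_2$ with $m(t_1)=2i+1$ and $m(t_2)=s^*$.

For $t_1\le t\le t_2$ we have $P\ge P(1,t)=-2F(m(t))\ge-1$, and hence $u_x\ge\gamma(u)$. By \eqref{Px} and \eqref{xP},
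\begin{align*}
-Y'&\le\int_0^1x^2u_x|u_t|\,dx=-\tfrac12P(1,t)+\int_0^1xP\,dx\\
&\le\tfrac12+\int_0^1uu_x\,dx\le Ci^2 .
\end{align*}
At time $t_1$, let $x_1$ be a point where $u=2i$, and let $p_1=P(x_1,t_1)$. On $[x_1,1]$ we have $F(u)=0$, so $p_1\ge0$ and $u_x\le\sqrt{p_1}$ there. This gives $1\le(1-x_1)\sqrt{p_1}$, whereas $x_1\sqrt{p_1}\le2i$ by \eqref{xP}. Therefore $1-x_1\ge1/(2i+1)$, and
\[
Y(t_1)\ge\Gamma_0\int_{x_1}^1x^2\,dx\ge\frac{\Gamma_0}{3(2i+1)} .
\]
At time $t_2$, the function $\Gamma(u)$ vanishes unless $s_*<u\le s^*$. By $u_x\ge\gamma(u)$ and \eqref{thin}, this happens on a set of length at most $C2^{-i/2}$. Hence $Y(t_2)\le C2^{-i/2}\Gamma_0$. For large $i$ we thus have
\[
c\,2^ii^{-1}\le Y(t_1)-Y(t_2)\le Ci^2(t_2-t_1),
\]
which proves \eqref{slow}.

We now translate each $u_j$ in time so that $m_j(0)=1$. By \eqref{slow} the initial times tend to $-\infty$, and for $i_0\le i<j$
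\begin{equation}\label{slow2}
m_j(t)>2i+1\quad\Longrightarrow\quad t\le-c\,2^ii^{-3}.
\end{equation}
In particular the $u_j$ are bounded on compact time intervals, uniformly in $j$. We extend them to odd, $4$-periodic solutions. By parabolic estimates, a subsequence converges to an ancient solution $u$ whose maximum $m(t)$ satisfies \eqref{slow2} for all $i\ge i_0$. Suppose $2i+1<m(t)\le2i+3$ with $i\ge i_0$. Then $2^i\le Ci^3|t|$, so that $i\le C\log|t|$ and
\[
m\,G(m)\le Ci\,2^i\le C|t|\log^4|t|.
\]
These are the asserted bounds. Finally, $u(\cdot,0)$ is not constant and takes its values in $[-1,1]$, where $F=0$. Thus $P(\cdot,0)=u_x^2$ is positive somewhere.
\end{proof}

\begin{rmrk}
If $4^i$ is replaced by $\Lambda_i^2$, with $\Lambda_i\ge2^i$, the same proof gives \eqref{slow2} with $\Lambda_i$ in place of $2^i$. Hence $\sup_x|u|$ can be made to grow more slowly than any prescribed function tending to infinity. Even on a compact manifold, then, boundedness cannot be relaxed to a growth rate for $u$ that is independent of $F$. The same solutions give examples in $\Rn$, in a half-space and in a slab.
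\end{rmrk}

\section{The case of equality and two open questions}\label{S:rigid}

We close with a splitting theorem. For bounded stationary solutions it is due to \cite{CGS} in $\Rn$ and to \cite{FO} on manifolds. For bounded ancient solutions in $\Rn$, and $F$ with discrete zero set, see Theorem 6.1 in \cite{BG}. The proof follows the scheme of those papers. Backward uniqueness, which is used in \cite{BG}, is replaced by the strong maximum principle.

\begin{thrm}\label{main3}
Let $\Om=M$, and let $u$ be an ancient solution which satisfies \eqref{growth}. Suppose that $P(x_0,t_0)=0$ at some point. Then one of the following holds.
\begin{itemize}
\item[(i)] On $M\times(-\infty,t_0]$, $u$ is constant and equal to a zero of $F$.
\item[(ii)] $M$ is isometric to a product $N\times\R$, and $u(x',z,t)=\phi(z)$ for $t\le t_0$, where $\phi'=\sqrt{2F(\phi)}>0$.
\end{itemize}
\end{thrm}

\begin{proof}
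By Theorem \ref{main1} we have $P\le0$. If $F(c)=0$, then $F'(c)=0$ and $2F(s)\le C(s-c)^2$ near $c$. Thus $|\nabla u|\le C|u-c|$ where $u$ is close to $c$. By Gronwall's lemma along geodesics, for each $t$ the function $u(\cdot,t)-c$ vanishes either everywhere or nowhere.

Suppose first that $c=u(x_0,t_0)$ is a zero of $F$, and that $u(\cdot,t_1)\not\equiv c$ for some $t_1<t_0$. Let $t_2\le t_0$ be the first time after $t_1$ at which $u(x_0,t_2)=c$. Then $u-c$ has a strict sign on $M\times[t_1,t_2)$, and it solves a linear parabolic equation with locally bounded coefficients. This contradicts the strong maximum principle. Hence (i) holds.

Otherwise, let $(t_*,t_0]$ be the maximal interval on which $F(u(x_0,\cdot))>0$. By the first paragraph, $F(u)>0$ on all of $M\times(t_*,t_0]$. There $v>0$ at every zero of $P$, so \eqref{sub} and the strong maximum principle apply near each such zero. Since $M$ is connected, $P\equiv0$ on $M\times(t_*,t_0]$. Now \eqref{sub} gives $\nabla\nu=0$, and \eqref{ut} gives $u_t=0$. In particular $t_*=-\infty$. The function
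\[
z=\int_{u(x_0,t_0)}^{u}\frac{ds}{\sqrt{2F(s)}}
\]
has the parallel unit gradient $\nu$. The flow of $\nu$ is therefore an isometry of $\{z=0\}\times\R$ onto $M$, and (ii) follows.
\end{proof}

Two questions remain open. First, Remark \ref{R:linear} shows that \eqref{growth} is sharp as a whole, but for the term $uG(u)$ alone Theorem \ref{T:sharp2} leaves a logarithmic gap. We do not know whether \eqref{mo} can fail when $A=0$ and $B<\infty$ in Theorem \ref{main1}. Second, the solution in Theorem \ref{T:sharp2} depends on time. When $F$ is unbounded, we do not know whether every stationary solution with $u=o(d)$ satisfies \eqref{mo}.

\end{document}
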